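\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\MM}{\mathbb M}\newcommand{\QQ}{\mathbb Q}
\newcommand{\be}{\mathbf e}\newcommand{\rd}{\mathrm d}\newcommand{\fm}{\mathfrak m}
\newcommand{\cS}{\mathcal S}\newcommand{\cO}{\mathcal O}\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}\newcommand{\cV}{\mathcal V}\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\gap}{gap}

\title{Dyson Brownian bridge limit of the geodesic watermelon in last passage percolation with general weights under the upper tail conditioning}
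\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the $k\ge2$ disjoint paths of maximal total weight across a square in planar last passage percolation. The weights are i.i.d.\ with any atomless law whose moment generating function has an open domain. We condition the total weight on an upper large deviation, at any level between the time constant and the top of the support. We prove that the paths converge, after diffusive scaling, to the eigenvalue process of a $k\times k$ Hermitian Brownian bridge, and that their accumulated weights converge to an independent Gaussian process. In particular, GUE statistics occur in a square for non-integrable weights. We also obtain the probability of the deviation up to a factor $1+o(1)$. Its prefactor is a constant times $n^{-(k^2+1)/2}$ for every such weight law.
\end{abstract}

\section{Introduction}

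\subsection{Motivation and main results}

Last passage percolation places independent weights $\omega(t,x)$ with a common law $\nu$ on the lattice $\mathbb L=\{(t,x)\in\ZZ^2:t+x\text{ even}\}$. We assume throughout that
\begin{equation}\label{eq:ass}
\nu\text{ has no atoms, and the set }\Big\{\theta\in\RR:\int e^{\theta w}\nu(\rd w)<\infty\Big\}\text{ is open.}
\end{equation}
This covers the exponential, gamma and Gaussian laws, and all bounded atomless laws. A \emph{path} over the integer interval $[s,u]$ is a sequence of sites $(t,\gamma(t))$ with steps $\gamma(t+1)-\gamma(t)=\pm1$. Its weight is $\sum_{s<t\le u}\omega(t,\gamma(t))$. Let $g(n,x)$ be the largest weight of a path from $(0,0)$ to $(n,x)$, and put
\[
Y_n=\max_xg(n,x),\qquad \mu=\lim_{n\to\infty}\EE Y_n/n,\qquad w_{\max}=\sup\operatorname{supp}\nu .
\]
Thus $\mu$ is the time constant.

Fix $k\ge2$. A \emph{tuple} is a family $\gamma=(\gamma_1,\dots,\gamma_k)$ of paths over the same interval. We write $W_i(t)$ for the weight collected by $\gamma_i$ up to time $t$, and $W$ for the total weight. For $x\in\RR^k$ let $\gap(x)=\min_i(x_{i+1}-x_i)$, and call $x$ \emph{ordered} if $\gap(x)>0$. A tuple is ordered if it is ordered at all times. For even $n$ and $\be=(0,2,\dots,2k-2)$, let
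\begin{equation}
G_n=\max\{W(\gamma):\gamma\text{ is an ordered tuple over }[0,n],\ \gamma(0)=\gamma(n)=\be\}.
\end{equation}
The almost surely unique maximizer $\pi=(\pi_1,\dots,\pi_k)$ is the \emph{geodesic watermelon}. Its typical behavior was studied in \cite{BGHH}, and its analogue in the directed landscape in \cite{DZ}.

\bigskip

We are interested in the shape of $\pi$ when $G_n$ exceeds its typical value by an amount of order $n$. For a single geodesic this type of question has been studied in exactly solvable models. Deuschel and Zeitouni \cite{DeZ} showed that the conditioned geodesic of the Poissonian model has transversal fluctuations $o(n)$. For exponential weights, Basu and Ganguly \cite{BG} showed that the fluctuations are $n^{1/2+o(1)}$, and they expected this exponent to be universal. In the directed landscape, Liu \cite{Liu} found Gaussian one-point limits, Liu and Wang \cite{LW} conjectured a Brownian bridge limit for the geodesic, and Ganguly, Hegde and Zhang \cite{GHZ} proved it. See also \cite{BT} for the conditioned passage times. For general weights, the results on geodesics in \cite{ABGS,Aga} are at the level of exponential rates.

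For $k\ge2$ we know of no earlier limit theorem for the conditioned watermelon, even with exponential weights. The new issue is the interaction between the paths. They cannot share a site, but they do share an environment, and the weights on one path change the competitors of the others. One has to decide whether they bind, reflect off each other, or repel. These last two possibilities have the same exponential rate. Our main result shows that the paths repel exactly as GUE eigenvalues do, whatever the weight law.

\begin{thm}\label{thm:main}
Assume \eqref{eq:ass}, and let $k\ge2$ and $\mu<a<w_{\max}$. There is a constant $A\in(0,\infty)$ such that for every fixed $r\in\RR$, as $n\to\infty$ through even integers,
\begin{equation}\label{eq:tail}
\PP(G_n\ge kan+r)=(A+o(1))\,n^{-(k^2+1)/2}\,e^{-knI(a)-\lambda r}.
\end{equation}
Moreover, conditioned on $G_n\ge kan+r$, the watermelon and its accumulated weights satisfy
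\begin{equation}\label{eq:limit}
\left\{\frac{\pi_i(ns)}{\sigma\sqrt n},\ \frac{W_i(ns)-ans}{\varsigma\sqrt n}\right\}_{1\le i\le k,\ s\in[0,1]}
\longrightarrow\ \{\mathbb D_i(s),\mathbb B_i(s)\}_{1\le i\le k,\ s\in[0,1]}
\end{equation}
in law in $C([0,1],\RR^{2k})$, after linear interpolation. Here $\mathbb D$ is the Dyson Brownian bridge and $\mathbb B$ is an independent Gaussian process. These processes and the positive constants $\lambda,I(a),\sigma,\varsigma$, which do not depend on $k$, are given in Definition \ref{def:limit}.
\end{thm}

\begin{rmk}
For fixed $s\in(0,1)$, the conditional law of $\pi(ns)/(\sigma\sqrt{ns(1-s)})$ therefore converges to the GUE law, whose density on ordered vectors is proportional to $\prod_{i<j}(x_j-x_i)^2e^{-|x|^2/2}$. Since $r$ is arbitrary, the theorem also shows that the overshoot $G_n-kan$, given that it is nonnegative, is asymptotically exponential with rate $\lambda$ and independent of $(\mathbb D,\mathbb B)$.
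\end{rmk}

\subsection{Definition of the constants and the limiting processes}

Let $\theta_c\in(0,\infty]$ be the right endpoint of the set in \eqref{eq:ass}. For $0<\theta<\theta_c$ and $\xi\in\RR$ put
\begin{equation}
U_n(\theta,\xi)=\sum_xe^{\xi x}\,\EE e^{\theta g(n,x)},\qquad
\Lambda(\theta,\xi)=\lim_{n\to\infty}\frac1n\log U_n(\theta,\xi)=\inf_n\frac1n\log U_n(\theta,\xi).
\end{equation}
The limit exists because $U_{n+m}\le U_nU_m$, as one sees by summing over the position at time $n$. The function $\Lambda$ is finite, convex, and even in $\xi$. We omit $\xi$ when it is zero.

\begin{prop}\label{prop:Lambda}
Assume \eqref{eq:ass} and $\mu<a<w_{\max}$.
\begin{enumerate}[(1)]
\item For $0<\theta<\theta_c$, $b>\mu$ and $n\ge1$ we have, with $c(b)>0$,
\begin{equation}\label{eq:basic}
\EE e^{\theta Y_n}\le e^{n\Lambda(\theta)}\le U_n(\theta)\le(n+1)e^{n\Lambda(\theta)},\qquad \PP(Y_n\ge bn)\le e^{-c(b)n}.
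\end{equation}
\item The function $\theta a-\Lambda(\theta)$ has a unique maximizer $\lambda\in(0,\theta_c)$, and $\lambda\mu<\Lambda(\lambda)<\lambda a$.
\item $\Lambda$ is analytic near $(\lambda,0)$, and $\partial_\theta^2\Lambda$ and $\partial_\xi^2\Lambda$ are positive at this point.
\end{enumerate}
\end{prop}

The proof is in Section \ref{sec:renewal}.

\begin{defn}\label{def:limit}
We set $I(a)=\lambda a-\Lambda(\lambda)$, $\sigma^2=\partial^2_\xi\Lambda(\lambda,0)$ and $\varsigma^2=\partial^2_\theta\Lambda(\lambda,0)$. The Dyson Brownian bridge $\mathbb D$ is the weak limit, as $x,y\to0$, of a standard Brownian bridge in $\RR^k$ from $x$ to $y$ conditioned to stay ordered. Equivalently, it is the eigenvalue process of a Hermitian Brownian bridge. Independently of $\mathbb D$, let
\[
\mathbb B_i(s)=B_i(s)-\frac sk\sum_{j=1}^kB_j(1),
\]
where $B$ is a standard Brownian motion in $\RR^k$. We denote the law of $(\mathbb D,\mathbb B)$ by $\cW$.
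\end{defn}

\subsection{Relations to random matrices and to the Ornstein--Zernike theory}

By Greene's theorem, the sum of the first $k$ rows of the RSK shape of a nonnegative $N\times N$ array is the largest weight of $k$ disjoint paths between opposite corners. Such paths fill two corner triangles. Hence this sum has the law of $G_{2N-2k}$ plus $k^2$ independent weights. For exponential weights the rows are the eigenvalues of a Laguerre unitary matrix \cite{Joh}, so their tails are accessible through an explicit density. That density does not describe the positions of the paths. For general weights, random matrix limits were obtained in thin rectangles by comparison with Brownian last passage percolation \cite{BS,BM}. Theorem \ref{thm:main} concerns the square and uses no solvable model. It is a large deviation statement and says nothing about the typical fluctuations of $G_n$.

The exponent in \eqref{eq:tail} splits as $\frac{k+1}2+\frac{k(k-1)}2$. The first term is the cost of prescribing $k$ endpoints and one total weight. The second is the non-intersection exponent of $k$ random walk bridges. The closest results of this kind belong to the Ornstein--Zernike theory of percolation \cite{CI}. Campanino, Ioffe and Louidor \cite{CIL} analyzed two repelling dual connections. D'Alimonte \cite{DA} proved a Brownian watermelon limit for non-intersecting subcritical FK clusters, and \cite{DGO} treats wetting in the Potts model. In our setting there is no finite cluster whose boundary certifies the event, since optimality of a tuple depends on the whole square.

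\subsection{Main idea of the proof and structure of the paper}

We compare the model with one in which each path has its own environment. Duplicating the weights one site at a time, as in the proof of the BK inequality \cite{BK}, preserves the ordering constraint. It therefore gives upper bounds of the correct polynomial order. These show that the paths are far apart except near the endpoints. We then estimate the error made at each duplication. An error requires two different heavy tuples, hence a $(k+1)$st heavy path or an unusually light stretch. Both are unlikely, and the errors are summable over the sites.

The decoupled model is represented as a random walk. To remove the memory of the optimality condition we use the random memory thresholds of Comets, Fern\'andez and Ferrari \cite{CFF}, in the form developed in \cite{OV,AOV}. The required mixing estimate comes from exchanging two environments, in the spirit of disagreement percolation \cite{vdB}. We conclude with the theorems on random walks in cones from \cite{DW,DuW}.

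Section \ref{sec:main} deduces Theorem \ref{thm:main} from two propositions on the decoupled model. Section \ref{sec:renewal} constructs the random walk and proves Proposition \ref{prop:Lambda}. Section \ref{sec:walk} proves the two propositions. Positive constants $c,C$ may change from line to line, and depend only on $\nu,k,a$ unless we say otherwise.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Write $\Lambda=\Lambda(\lambda)$ and fix $b$ with $\mu<b<\Lambda/\lambda$. We use the notation
\begin{equation}
p=\frac{k(k-1)}2,\quad \kappa=\frac{k^2+1}2,\quad \beta=\frac1{8p+4},\quad\alpha=\frac\beta2,\quad Z_n(L)=n^{-\kappa}e^{kn\Lambda-\lambda L},
\end{equation}
as well as $d(t)=\min(t,n-t)$ and $\|x\|=\max_ix_i-\min_ix_i$ for $x\in\RR^k$.

\subsection{Split environments}

For $D\subset\mathbb L$, let $\PP_D$ be the law of the following environment. Each site outside $D$ carries one variable, which is read by every path that visits it. Each site of $D$ carries $k$ variables, and the $i$th path of a tuple reads the $i$th of them. All variables are independent with law $\nu$. Thus $\PP_\emptyset=\PP$, while $\PP_*:=\PP_{\mathbb L}$ consists of $k$ independent \emph{layers}. A tuple is \emph{admissible} if no two of its paths read the same variable. A \emph{decorated} tuple $\Gamma$ is a tuple together with the values it reads. We write $\Phi_n(\Gamma)$ for its rescaling as in \eqref{eq:limit}.

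The next lemma is the splitting argument of \cite{BK}.

\begin{lm}\label{lm:split}
Consider finitely many independent real variables and finitely many tests. A test consists of a subset of the variables, a coloring of this subset, and an increasing condition on its values. Suppose each variable is replaced by independent copies, one for each color, and each test reads the copies specified by its coloring. Then the probability that some test succeeds does not decrease.
\end{lm}
\begin{proof}
Replace one variable at a time, and condition on the rest. If no test succeeds without this variable, then for each color $i$ the values that make some test succeed with that color form a half-line $H_i$, possibly empty or all of $\RR$. These sets are nested. Before the replacement the success probability is the largest of their probabilities. Afterwards it is at least as large.
\end{proof}

With two colors we get the BK inequality. Coloring by the index of the path, we get
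\begin{equation}\label{eq:split}
\PP_D(\mathsf A)\le\PP_*(\mathsf A)
\end{equation}
whenever $\mathsf A$ says that some member of a given finite family of admissible tuples satisfies an increasing condition on the values it reads.

Let $M\ge1$ and $n>8M$, and put $D_M=\{(t,x)\in\mathbb L:M<t\le n-M\}$. We consider three classes $\cS\subset\cO\subset\cH$ of tuples over $[0,n]$ from $\be$ to $\be$:
\begin{itemize}
\item $\cH$ consists of the tuples that are ordered whenever $d(t)\le M$;
\item $\cO$ consists of the ordered tuples;
\item $\cS$ consists of the ordered tuples with $\gap(\gamma(t))\ge d(t)^\alpha$ whenever $d(t)\ge M$.
\end{itemize}
Given a level $L$ and a class $\mathcal C$, let $\fm_D^{\mathcal C}$ be the law under $\PP_D$ of the decorated heaviest member of $\mathcal C$, restricted to the event that its weight is at least $L$. Our goal is to understand $\fm_\emptyset^{\cO}$.

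Under $\PP_{D_M}$, call $\gamma\in\cH$ \emph{locally optimal} if no heavier member of $\cH$ differs from it only within a single one of the three intervals $(0,2M)$, $(M,n-M)$, $(n-2M,n)$. The condition for the middle interval says that each $\gamma_i$ is a geodesic of its own layer over $[M,n-M]$. Define
\begin{equation}
\widetilde\fm_M(\cdot)=\EE_{D_M}\sum_{\gamma\in\cS}\one\{\gamma\text{ is locally optimal},\ W(\gamma)\ge L,\ \Gamma\in\cdot\,\}.
\end{equation}
Finally, let $\mathsf B_M$ be the event that some $\gamma\in\cO$ has weight at least $L$ and satisfies $\gap(\gamma(t))<2d(t)^\alpha$ at a time with $d(t)\ge M$.

The following two propositions are proved in Section \ref{sec:walk}.

\begin{prop}\label{prop:bounds}
For all $n,M\ge1$, $L\in\RR$ and ordered $x,y$,
\begin{gather}
\PP_*(\text{some ordered tuple from $(0,x)$ to $(n,y)$ has weight}\ge L)\le C(\|x\|+\|y\|)^CZ_n(L),\label{eq:bound1}\\
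\PP_*(\mathsf B_M)\le CM^{-c}Z_n(L).\label{eq:bound2}
\end{gather}
\end{prop}

\begin{prop}\label{prop:limit}
Let $L=kan+r$ with $r$ fixed, and let $n\to\infty$ through even integers. The following statements hold with constants that do not depend on $r$.
\begin{enumerate}[(1)]
\item For each $M\ge1$ there is $A_M\in[0,\infty)$ such that $Z_n(L)^{-1}\,\widetilde\fm_M\circ\Phi_n^{-1}\to A_M\cW$ weakly.
\item There are $c_0,K_0>0$ such that, with $\PP_*$-probability at least $(c_0-o(1))Z_n(L)$, some tuple with $\gamma(0)=\gamma(n)=0$ has weight at least $L$ and satisfies $\gap(\gamma(t))\ge d(t)^\alpha-K_0$ for all $t$.
\end{enumerate}
\end{prop}

\subsection{Bound on the probability of two competing tuples}

From now on $M$ is large. For a time $t$ with $d=d(t)\ge M$, put $\ell=\lfloor d^\alpha/5\rfloor$. Let $J_t=(t,t+\ell]$ if $t\le n/2$, and $J_t=(t-\ell,t]$ otherwise. Note that $J_t\subset(M,n-M]$. Call an admissible tuple from $\be$ to $\be$ a \emph{candidate} if it is ordered at all times $s$ with $d(s)>d$. Let $\mathsf E_t$ be the event that there are two candidates $\gamma,\eta$ of weight at least $L$, and an index $i$, such that during $J_t$ the path $\eta_i$ reads no variable read by $\gamma$.

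We say that the \emph{ends are frozen} if all variables outside $D_M$ are replaced by the constant $\Lambda/\lambda$. This variant is needed only in Section \ref{sec:positive}.

\begin{lm}\label{lm:compete}
Uniformly in $M,n,L$ and $D\subset D_M$, we have $\PP_D(\mathsf E_t)\le Ce^{-cd(t)^\alpha}Z_n(L)$. The same bound holds with frozen ends.
\end{lm}

To keep the factor $n^{-\kappa}$ when $d$ is bounded, we cut off short windows at the endpoints and apply the sharp bound to what remains. A similar device is used for the directed landscape in \cite[Section 3]{LMT}.

\begin{proof}
Let $\mathsf A$ be the event that some candidate has weight at least $L$. Let $\mathsf A'$ be the event that some candidate has weight at least $L$ after the weight of one of its paths on $J_t$ is replaced by $b\ell$. Let $\mathsf F$ be the event that one of the paths of some tuple from $\be$ to $\be$ collects at least $b\ell$ on $J_t$. There are $O(d)$ possible starting sites for this stretch, so $\PP_D(\mathsf F)\le Cde^{-c\ell}$ by \eqref{eq:basic}.

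On $\mathsf E_t$, either $\eta_i$ collects less than $b\ell$ on $J_t$ and $\mathsf A'$ occurs, or $\mathsf A$ and $\mathsf F$ occur on disjoint sets of variables. By the BK inequality and \eqref{eq:split},
\begin{equation}\label{eq:Et}
\PP_D(\mathsf E_t)\le\PP_*(\mathsf A')+Cde^{-c\ell}\,\PP_*(\mathsf A).
\end{equation}

Put $d'=d+\ell+1$ and suppose first that $d'\le n/4$. Take a union bound over the positions of the candidate at the times $M,d',n-d',n-M$ and at the endpoints of $J_t$, and over the index of the modified path. There are at most $Cd^C$ choices. For each choice, let $V$ be the sum of the point-to-point passage times over the $k$ layers and over the resulting pieces of $[0,d']\cup[n-d',n]$. In the case of $\mathsf A'$, one term is replaced by $b\ell$. By \eqref{eq:basic}, with or without frozen ends, $\EE e^{\lambda V}$ is at most $e^{2kd'\Lambda}$ for $\mathsf A$, and at most $e^{2kd'\Lambda-(\Lambda-\lambda b)\ell}$ for $\mathsf A'$.

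On $[d',n-d']$ the candidate is ordered and has weight at least $L-V$. The environment there is independent of $V$. Applying \eqref{eq:bound1} conditionally on $V$ gives
\[
\PP_*(\mathsf A)\le Cd^CZ_n(L),\qquad\PP_*(\mathsf A')\le Cd^Ce^{-(\Lambda-\lambda b)\ell}Z_n(L).
\]
If $d'>n/4$, we let $V$ run over all of $[0,n]$ and use Markov's inequality. This loses a factor $n^\kappa\le Cd^\kappa$, so the same bounds hold. Inserting them in \eqref{eq:Et} proves the lemma.
\end{proof}

\subsection{Comparison of the measures and the proof of convergence}

We claim that, uniformly in $n>8M$ and $L$,
\begin{equation}\label{eq:TV}
\|\fm_\emptyset^{\cO}-\widetilde\fm_M\|_{\rm TV}\le CM^{-c}Z_n(L).
\end{equation}

\emph{Step 1: from $\fm_\emptyset^{\cO}$ to $\fm_\emptyset^{\cS}$.} Outside $\mathsf B_M$, every member of $\cO$ of weight at least $L$ lies in $\cS$. So these measures differ by at most $2\PP(\mathsf B_M)$, which is bounded by \eqref{eq:split} and \eqref{eq:bound2}.

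\medskip
\emph{Step 2: from $\fm_\emptyset^{\cS}$ to $\fm_{D_M}^{\cS}$.} Let $D\subset D_M$, let $v=(t,x)\in D_M\setminus D$, and put $D'=D\cup\{v\}$. Condition on all variables away from $v$. Let $u_i$ be the largest weight, not counting $v$, of a member of $\cS$ whose $i$th path visits $v$, with $u_i=-\infty$ if there is none. Let $i^*$ be the first index maximizing $u_i$. Couple the two environments by setting $\omega_v=\omega_v^{i^*}$, where $\omega_v^1,\dots,\omega_v^k$ are the variables at $v$ under $\PP_{D'}$.

Suppose that $u_j+\omega_v^j<L$ for all $j\ne i^*$. Then the maximal weight reaches $L$ in one environment exactly when it does in the other, and in that case the decorated maximizers coincide. The probability that this supposition fails is at most
\[
k\,\PP_D\Big(\max_{j\ne i^*}u_j+\omega_v\ge L\Big).
\]

On this last event there are $\gamma,\eta\in\cS$ of weight at least $L$, and $i<j$, with $\gamma_i(t)=\eta_j(t)=x$. Write $d=d(t)$. The $j$ points $\eta_1(t),\dots,\eta_j(t)$ are at most $x$ and are $d^\alpha$-separated. Each of $\gamma_1(t),\dots,\gamma_i(t)$ is at distance less than $d^\alpha/2$ from at most one of them, and the other points of $\gamma(t)$ are at least $x+d^\alpha$. Hence some $\eta_l(t)$ is at distance at least $d^\alpha/2>2\ell$ from all points of $\gamma(t)$. This path avoids $\gamma$ during $J_t$, so $\mathsf E_t$ occurs.

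At time $t$ only $O(d(t))$ sites can be visited. Adding the sites one at a time and using Lemma \ref{lm:compete}, we get
\begin{equation}\label{eq:interp}
\|\fm_\emptyset^{\cS}-\fm_{D_M}^{\cS}\|_{\rm TV}\le C\sum_{d\ge M}de^{-cd^\alpha}Z_n(L)\le Ce^{-cM^\alpha}Z_n(L).
\end{equation}

\medskip
\emph{Step 3: from $\fm_{D_M}^{\cS}$ to $\widetilde\fm_M$.} We work under $\PP_{D_M}$. Let $\gamma$ and $\eta$ be the heaviest members of $\cS$ and $\cH$, and suppose that $W(\gamma)\ge L$ and $\eta\ne\gamma$. Among the times with $d(t)\ge M$ and $\gap(\eta(t))<d(t)^\alpha$, choose $t$ with $d(t)$ maximal. Both tuples are then candidates for $t$. Outside $\mathsf B_M$ we have $\gap(\gamma(t))\ge2d(t)^\alpha$, so $|\eta_i(t)-\gamma_i(t)|>d(t)^\alpha/2$ for some $i$. During $J_t$ the only path of $\gamma$ that reads layer $i$ is $\gamma_i$, and therefore $\mathsf E_t$ occurs. Thus, outside $\mathsf B_M\cup\bigcup_t\mathsf E_t$, the heaviest member of $\cS$ is locally optimal whenever its weight reaches $L$.

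Next let $\gamma,\eta\in\cS$ be any two locally optimal tuples of weight at least $L$. Outside $\mathsf E_M\cup\mathsf E_{n-M}$, each $\eta_i$ meets $\gamma_i$ both in $[M,2M]$ and in $[n-2M,n-M]$. By uniqueness of geodesics, $\gamma=\eta$ on $[2M,n-2M]$. Local optimality on the two end intervals then gives $\gamma=\eta$ everywhere. In any case, a locally optimal tuple is almost surely determined by its positions at times $M$ and $n-M$, so there are at most $(M+1)^{2k}$ of them. Consequently
\[
\|\fm_{D_M}^{\cS}-\widetilde\fm_M\|_{\rm TV}\le2\PP_{D_M}(\mathsf B_M)+CM^{2k}\sum_{t:\,d(t)\ge M}\PP_{D_M}(\mathsf E_t)\le CM^{-c}Z_n(L).
\]
This proves \eqref{eq:TV}.

\medskip
Now take $L=kan+r$. By \eqref{eq:TV} and Proposition \ref{prop:limit}(1), the constants $A_M$ form a Cauchy sequence. Their limit $A\in[0,\infty)$ does not depend on $r$, and
\[
Z_n(L)^{-1}\,\fm_\emptyset^{\cO}\circ\Phi_n^{-1}\to A\cW\quad\text{weakly.}
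\]
Since $Z_n(L)=n^{-\kappa}e^{-knI(a)-\lambda r}$, both \eqref{eq:tail} and \eqref{eq:limit} follow once we know that $A>0$.

\subsection{Positivity of the constant}\label{sec:positive}

Starting from $\be$, let the $i$th path make $(i-1)\lfloor M/k\rfloor$ up steps and then only down steps. This is an ordered tuple, and its position $z$ at time $M$ has $\gap(z)\ge M/k$.

Freeze the ends. Apply Proposition \ref{prop:limit}(2) on the interval $[M,n-M]$ at the level $L-2kM\Lambda/\lambda$, with the $i$th layer translated by $z_i$. Attach the tuple above and its reversal at the two ends. If $M/k-K_0\ge M^\alpha$, we obtain a member of $\cS$ of weight at least $L$. Since $Z_{n-2M}(L-2kM\Lambda/\lambda)\ge Z_n(L)$, such a member exists with $\PP_{D_M}$-probability at least $(c_0-o(1))Z_n(L)$.

The coupling of Step 2 also compares the total masses when the ends are frozen, with the same error \eqref{eq:interp}. We can therefore fix $M$, independently of $r$, so that in the unsplit environment with frozen ends the event $G_n\ge L$ has probability at least $c_0Z_n(L)/2$ for large $n$.

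In the original model, the boundedly many relevant weights outside $D_M$ are all at least $b$ with a probability $\rho_M>0$, because $b<w_{\max}$. They are independent of the other weights. Hence, for large $n$,
\[
\PP(G_n\ge kan)\ge\tfrac12\rho_Mc_0\,Z_n\big(kan+2kM(\Lambda/\lambda-b)\big).
\]
So $A>0$, and Theorem \ref{thm:main} follows.

\section{Proof of Proposition \ref{prop:Lambda}}\label{sec:renewal}

We prove parts (1) and (2), except for uniqueness, in the first subsection. From then on $\lambda$ is any maximizer and $b$ is as in Section \ref{sec:main}. The remaining claims come from the random walk representation below.

Let $\rd\Gamma$ denote counting measure on tuples times the product of $\nu$ over the values read. For $\gamma\in\cH$, let $q(\Gamma)$ be the $\PP_{D_M}$-probability that $\gamma$ is locally optimal, given these values. Put
\begin{equation}
\MM_n^M(\rd\Gamma)=e^{\lambda W(\Gamma)-kn\Lambda}\,q(\Gamma)\,\rd\Gamma .
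\end{equation}
We also allow $M=0$. In that case all tuples are allowed, each path is taken up to translation, and $q$ is the $\PP_*$-probability that each path is a geodesic of its layer. The total mass of $\MM_n^0$ is $(U_n(\lambda)e^{-n\Lambda})^k\in[1,(n+1)^k]$. For a decorated tuple we write $T$ for its duration, $X\in\ZZ^k$ for its displacement, and $W_1,\dots,W_k$ for the weights of its paths.

An interval $I$ is \emph{slow} if one of the paths collects less than $b|I|$ on it. A time $t$ is a \emph{point of increase} if no interval $(s,t]$ or $(t,u]$ is slow.

\begin{prop}\label{prop:renewal}
There are a probability measure $Q$ and, for each $M\ge0$, finite measures $Q_-^M,Q_+^M$ on decorated tuples, called blocks, with the following properties.
\begin{enumerate}[(1)]
\item Under each of these measures, $T$ and the sum of the absolute values read have an exponential moment.
\item Up to a positive remainder of mass at most $C_Me^{-cn}$, the measure $\MM_n^M$ is the image under concatenation of $\sum_{N\ge0}Q_-^M\otimes Q^{\otimes N}\otimes Q_+^M$, restricted to total duration $n$ and, if $M\ge1$, to total displacement $0$. For $M=0$, the junctions between blocks are points of increase, and $Q_\pm^0$ charge the block of duration $0$.
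\item Under $Q$ we have $T\ge1$. The measure $Q$ is invariant under spatial reflection, and it has a positive density with respect to $\rd\Gamma$ on the decorated tuples of duration $1$ or $2$ whose values are all at least $b$.
\item Under $Q$, the vector $(X,W_1-aT,\dots,W_k-aT)$ is centered and its coordinates are uncorrelated. The variances are $\sigma^2\bar T$ for $X_i$ and $\varsigma^2\bar T$ for $W_i-aT$, where $\bar T=\EE_QT$.
\end{enumerate}
\end{prop}

\subsection{The choice of the tilt}

Continuing a best path from its endpoint shows that $Y_{n+m}$ is at least $Y_n$ plus a copy of $Y_m$ independent of the weights up to time $n$. Hence $\EE Y_n\le\mu n$, and $\EE e^{\theta Y_n}$ is supermultiplicative. Since $\EE e^{\theta Y_n}\le U_n(\theta)\le(n+1)\EE e^{\theta Y_n}$, the first part of \eqref{eq:basic} follows. Jensen's inequality gives $\Lambda(\theta)\ge\theta\mu$.

Reveal the weights one time slice after another. The $t$th martingale difference of $Y_n$ is bounded by $m_t+\EE m_t$, where $m_t$ is the largest of at most $n+1$ absolute weights. For small $\theta$ and $n=\lceil\theta^{-2}\rceil$, the inequality $e^u\le1+u+u^2e^{|u|}$ gives $\log\EE e^{\theta(Y_n-\EE Y_n)}\le Cn\theta^2\log^2n$. Therefore
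\[
\Lambda(\theta)\le\theta\mu+C\theta^2\log^2n+\frac{\log(n+1)}n=\theta\mu+o(\theta).
\]
Markov's inequality now gives the second part of \eqref{eq:basic}. We also see that $\theta a-\Lambda(\theta)$ is positive for small $\theta$ and vanishes as $\theta\downarrow0$. It tends to $-\infty$ as $\theta\uparrow\theta_c$, because $\Lambda(\theta)\ge\log\int e^{\theta w}\nu(\rd w)$, \eqref{eq:ass} holds, and $a<w_{\max}$. So a maximizer $\lambda$ exists and $\Lambda(\lambda)<\lambda a$.

\begin{lm}
We have $\Lambda(\lambda)>\lambda\mu$.
\end{lm}
\begin{proof}
Subtract $\mu$ from all weights, so that $\mu=0<a$. Suppose that $\Lambda(\lambda)=0$. Then $y_n:=\EE e^{\lambda Y_n}\le1$ for all $n$. We first show that
\[
\chi_m:=\EE[e^{\lambda Y_m};Y_m\ge am/2]
\]
is exponentially small.

Let $c_1=c(a/2)$, let $m$ be large, and put $J=\lfloor e^{c_1m/10}\rfloor$. For $1\le j\le J$, call a site at time $(j-1)m$ \emph{lucky} if it is reachable from the origin and some path of $m$ steps from it has weight at least $am/2$. Let $\Omega_j$ be the event that there is no lucky site before time $jm$. Then $\PP(\Omega_j^c)\le J^2me^{-c_1m}\le mJ^{-8}$. For $0\le j<J$, the bound $U_{jm}(3\lambda/4)\ge1$ and H\"older's inequality give
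\[
\sum_x\EE[e^{3\lambda g(jm,x)/4};\Omega_j]\ge1-Jm\,y_{jm}^{3/4}\,\PP(\Omega_j^c)^{1/4}\ge\tfrac12 .
\]
The sum has at most $Jm$ terms. By H\"older's inequality again,
\[
B_j:=\sum_x\EE[e^{\lambda g(jm,x)};\Omega_j]\ge c(Jm)^{-1/3}.
\]

Let $f_j=\EE[e^{\lambda Y_{jm}};\Omega_{j-1}\setminus\Omega_j]$. Divide the sites at time $(j-1)m$ into $m+1$ classes modulo $2m+2$. The sites of one class use disjoint sets of weights during the next $m$ steps. For each class, sum over $x$ the disjoint events that $x$ is its only lucky site. Averaging over the classes gives
\[
f_j\ge\frac{1-Jme^{-c_1m}}{m+1}\,\chi_mB_{j-1}.
\]
On the other hand, continuing a best path from time $jm$ gives $y_n\ge\sum_{j\le J}f_jy_{n-jm}$ for $n\ge Jm$. If $\sum_jf_j>1$, then $y_n$ would grow geometrically. So $\sum_jf_j\le1$, and $\chi_m\le Cm^{4/3}J^{-2/3}\le e^{-cm}$.

Fix $\delta>0$ with $\lambda+\delta<\theta_c$. For small $\epsilon>0$ and large $m$, H\"older's inequality gives
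\[
\EE e^{(\lambda+\epsilon)Y_m}\le e^{\epsilon am/2}+\chi_m^{1-\epsilon/\delta}e^{m\Lambda(\lambda+\delta)\epsilon/\delta}\le e^{\epsilon am/2}+1.
\]
Thus $\Lambda(\lambda+\epsilon)\le\epsilon a/2$, which contradicts the maximality of $\lambda$.
\end{proof}

\subsection{Points of increase}

We will use the following fact twice. If finitely many intervals cover a finite set, then some pairwise disjoint subfamily covers at least half of it. To see this, order a minimal subcover and take every other interval.

\begin{lm}\label{lm:increase}
There is $\epsilon_0>0$ such that $\MM_n^0(\text{there are fewer than $\epsilon_0n$ points of increase})\le Ce^{-cn}$.
\end{lm}
\begin{proof}
Parts of geodesics are geodesics. So for any partition of $(0,n]$ into intervals $I$, the measure $\MM_n^0$ is dominated by the product of the measures $\MM^0_{|I|}$. Without the tilt, a single path of duration $l$ has total mass $l+1$. Hence
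\[
\MM_l^0\big((0,l]\text{ is slow}\big)\le k(l+1)^ke^{-(\Lambda-\lambda b)l}.
\]
Suppose that slow intervals of length at least $\ell$ cover $\epsilon n$ times. Then at most $n/\ell$ disjoint ones cover $\epsilon n/2$ times. The number of such families is at most $e^{o_\ell(1)n}$, where $o_\ell(1)\to0$ as $\ell\to\infty$. The same bound holds for the product of the factors $k(|I|+1)^k$ over these intervals and the complementary ones. The total mass is therefore at most $\exp(o_\ell(1)n-(\Lambda-\lambda b)\epsilon n/2)$. We conclude that for every $\epsilon>0$ and all large $\ell$,
\begin{equation}\label{eq:long}
\MM_n^0(\text{more than $\epsilon n$ times are endpoints of slow intervals of length}\ge\ell)\le Ce^{-cn},
\end{equation}
with constants depending on $\epsilon$ and $\ell$.

Choose $\ell_0$ for $\epsilon=1/2$, put $\rho=\nu([b,\infty))^{2k\ell_0}>0$, and choose $\ell\ge\ell_0$ for $\epsilon=\rho/8$. For $\ell\le t\le n-\ell$, let $\mathsf A_t$ be the event that $t$ is not an endpoint of a slow interval with length in $[\ell_0,\ell]$. Let $\mathsf H_t$ be the event that all values read during $(t-\ell_0,t+\ell_0]$ are at least $b$.

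Normalize $\MM_n^0$ and restrict $t$ to one class modulo $2\ell$. Condition on the paths, on the values outside $(t-\ell_0,t+\ell_0]$, and on $\mathsf A_t$. This determines $\mathsf A_{t'}$ and $\mathsf H_{t'}$ for the other $t'$ in the class. The remaining values have a density proportional to $e^{\lambda W}q\one_{\mathsf A_t}$, which is increasing. By the Harris inequality, $\mathsf H_t$ has conditional probability at least $\rho$. So, given the set of $t$ in the class for which $\mathsf A_t$ occurs, the corresponding events $\mathsf H_t$ dominate independent trials of probability $\rho$.

Apply Hoeffding's inequality in each class, and then \eqref{eq:long} for $\ell_0$. Outside an exponentially small set,
\[
\#\{t:\mathsf A_t\cap\mathsf H_t\text{ occurs}\}\ge\rho(n/2-2\ell)-\rho n/8 .
\]
Each such $t$ is a point of increase unless it is an endpoint of a slow interval longer than $\ell$. By \eqref{eq:long} this excludes at most $\rho n/8$ times. We may take $\epsilon_0=\rho/5$.
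\end{proof}

\subsection{Loss of memory}

\begin{lm}\label{lm:cover}
Attach independent families of independent variables to the integers. For each finite interval $I$, let $\mathsf F_I$ be an increasing event depending on the variables attached to $I$, with $\PP(\mathsf F_I^c)\ge\exp(-C_1e^{-c_1|I|})$. Call $t$ covered if $\mathsf F_I$ occurs for some $I\ni t$. Then each integer is uncovered with probability at least $\rho>0$, and any $j$ given integers are all covered with probability at most $Ce^{-cj}$. The constants depend only on $c_1,C_1$.
\end{lm}
\begin{proof}
The Harris inequality gives the first claim with $\rho=\exp(-C_1\sum_lle^{-c_1l})$. Fix $\ell$, and select $h=\lceil j/2\ell\rceil$ of the given integers at mutual distances at least $2\ell$. They are covered by intervals shorter than $\ell$ independently of each other. So, except with probability $e^{-\rho h/8}$, at least $\rho h/2$ of them are not covered by such intervals. If all are covered, then $\mathsf F_I$ occurs for a family of disjoint intervals of length at least $\ell$, each containing a selected integer, with total length at least $\rho h/4$. This has probability at most
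\[
e^{-c_1\rho h/8}\Big(1+\sum_{l\ge\ell}C_1le^{-c_1l/2}\Big)^h,
\]
which is exponentially small in $h$ if $\ell$ is large.
\end{proof}

Fix $M\ge0$. Cut $\Gamma$ at those points of increase of its restriction to $[M,n-M]$ that lie in $[2M,n-2M]$. If there is at least one cut, we get an \emph{initial piece}, a sequence of \emph{letters}, and a \emph{final piece}. A letter is a decorated tuple of positive duration whose points of increase are exactly its two endpoints. An initial piece starts from $\be$ and is ordered on $[0,M]$. Its duration $T$ is at least $2M$, and $T$ is the only point of increase in $[2M,T]$ of its restriction to $[M,T]$. Final pieces are described symmetrically. Conversely, any concatenation of such pieces has its cuts exactly at the junctions.

A \emph{word} $u$ is a sequence of letters, possibly preceded by an initial piece and possibly followed by a final piece. Its \emph{window} is its time interval, without the first $M$ steps of an initial piece and the last $M$ steps of a final piece. Let $E(u)$ be the event that each path is a geodesic across the window, and that the local optimality condition holds at each end where an initial or final piece is present. In the window we index the variables of layer $i$ relative to the $i$th path, so $E(u)$ makes sense for every word. It is a decreasing event in the variables not read by $u$.

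Let $q(u)$ be its probability, with $q(\emptyset)=1$. This agrees with the earlier definition. We have $q(uu')\le q(u)q(u')$, since $E(uu')\subset E(u)\cap E(u')$ and the last two events are independent. We discard the pieces with $q=0$ and write $q(z|u)=q(uz)/q(u)$.

\begin{lm}\label{lm:memory}
All remaining words have $q>0$. There are numbers $\delta_r=Ce^{-cr}$, independent of $M$, such that
\[
\big|\log q(z|uv)-\log q(z|v)\big|<\delta_r
\]
whenever $uvz$ is a word, $v$ consists of $r\ge0$ letters, and $z$ is a letter or a final piece.
\end{lm}
\begin{proof}
A \emph{strand} over $I=(s,s']$ is a path in some layer $i$ that starts from $\gamma_i(s)$ and avoids $\gamma_i$ during $I$. It is \emph{fast} if its weight exceeds $b|I|$. By \eqref{eq:basic}, there is no fast strand over $I$ with probability at least $(1-e^{-c|I|})^k$.

Let $t$ be the junction in a word $uu'$, and suppose that $E(u)\cap E(u')$ occurs but $E(uu')$ does not. Then some path is improved by a single excursion, which avoids it exactly on an interval $I\ni t$. Since $t$ is a point of increase, the path collects at least $b|I|$ on $I$, so the excursion is a fast strand. Thus
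\begin{equation}\label{eq:glue}
E(uu')\text{ and }E(u)\cap E(u')\text{ coincide unless there is a fast strand over some }I\ni t .
\end{equation}
Lemma \ref{lm:cover} and the Harris inequality give $\rho\,q(u)q(u')\le q(uu')\le q(u)q(u')$. This proves positivity, and the estimate for bounded $r$.

For large $r$, fix a large integer $h$ and designate every $h$th junction of $v$. Take two independent copies $\omega,\omega'$ of the variables not read by $uvz$. For $I$ in the window, let $\mathsf F_I$ be the event that there is a fast strand over $I$ when strands may start in either copy and change copies after each designated time. There are at most $2^{|I|/h+2}$ patterns of changes, and each gives an i.i.d.\ environment. By the Harris inequality,
\[
\PP(\mathsf F_I^c)\ge(1-e^{-c|I|})^{k2^{|I|/h+2}}.
\]
So Lemma \ref{lm:cover} applies if $h$ is large. The decreasing event $\mathsf C$ that some designated time is uncovered has probability at least $1-Ce^{-cr}$.

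On $\mathsf C$, exchange $\omega$ and $\omega'$ after the first uncovered designated time. An exchange after a designated time does not affect any $\mathsf F_I$. Hence this map is a measure preserving involution of $\mathsf C$. By \eqref{eq:glue}, it maps
\[
\mathsf C\cap\{\omega\in E(uvz),\ \omega'\in E(v)\}\quad\text{onto}\quad\mathsf C\cap\{\omega\in E(uv),\ \omega'\in E(vz)\}.
\]
By the Harris inequality, removing $\mathsf C$ increases either probability by a factor of at most $1/\PP(\mathsf C)$. Therefore
\[
\PP(\mathsf C)\le\frac{q(uvz)q(v)}{q(uv)q(vz)}\le\frac1{\PP(\mathsf C)},
\]
and the lemma follows.
\end{proof}

\subsection{The renewal structure and the proof of Proposition \ref{prop:renewal}}

We follow the threshold construction of \cite{CFF,OV,AOV}. Let $z_0z_1\cdots z_{H+1}$ be a word with initial piece $z_0$ and final piece $z_{H+1}$. For $1\le i\le H+1$ put $\psi_i(-1)=0$, $\psi_i(i)=q(z_i|z_0\cdots z_{i-1})$, and
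\[
\psi_i(r)=\exp\Big(-\sum_{l\ge r}\delta_l\Big)\,q(z_i|z_{i-r}\cdots z_{i-1}),\qquad0\le r<i .
\]
By Lemma \ref{lm:memory}, $\psi_i$ is strictly increasing and $\psi_i(r)/\psi_i(i)\ge\exp(-Ce^{-cr})$ for $r\ge0$. We expand
\begin{equation}\label{eq:marks}
q(z_0\cdots z_{H+1})=\sum_{R_1,\dots,R_{H+1}}q(z_0)\prod_{i=1}^{H+1}\big(\psi_i(R_i)-\psi_i(R_i-1)\big),\qquad0\le R_i\le i .
\end{equation}
Given the word, this makes the \emph{marks} $R_i$ independent. Call the junction after $z_j$ a \emph{renewal} if $R_i<i-j$ for all $i>j$. Lemma \ref{lm:cover}, with $\mathsf F_{[j,i-1]}=\{R_i\ge i-j\}$, shows that any $h$ given junctions contain no renewal with probability at most $Ce^{-ch}$.

If $R_i<i$, the $i$th factor in \eqref{eq:marks} depends only on $R_i$ and $z_{i-R_i},\dots,z_i$. So the weight of a marked word factorizes over the segments between renewals. The condition that a segment contains no further renewal involves only its own marks. Multiply the weight of each segment by $e^{\lambda W-kT\Lambda}\rd\Gamma$ and sum over its marks. This defines $Q_-^M$, $Q$ and $Q_+^M$ for the first, the intermediate and the last segments. The measure $Q$ does not depend on $M$. The remainder in part (2) consists of the configurations with no renewal.

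Consider a segment, or a remainder configuration, of duration $n$ with $h$ letters. Its weight summed over the marks is at most $Ce^{-ch}$ times $q$ of its word. For segments without an initial piece, this follows by taking $z_0$ empty. Also, $q$ is at most the probability that the paths are geodesics across the window. Hence the configurations with $h\ge\epsilon_0n/2$ have mass at most $C_M(n+1)^ke^{-cn}$. The others, including those with no cut, have mass at most $C_Me^{-cn}$ by Lemma \ref{lm:increase}.

So the durations have exponential tails, and the remainder is exponentially small. All these measures are bounded by $e^{\lambda W-kT\Lambda}\rd\Gamma$, and $0<\lambda<\theta_c$. H\"older's inequality then gives the exponential moments in (1), also for the sum of the remainders over $n$. For $M=0$, the pieces of duration $0$ have $q=1$. This proves (1) and (2), apart from the normalization of $Q$.

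A step whose values are all at least $b$ is a letter with $q=1$. One such letter with mark $0$ is an intermediate segment of positive weight, and so are two such letters with marks $0,1$. This gives (3), the reflection symmetry being clear. In particular,
\begin{equation}\label{eq:nondeg}
\text{no nontrivial linear combination of $T,X_1,\dots,X_k,W_1,\dots,W_k$ is $Q$-almost surely constant.}
\end{equation}

Now take $M=0$. For $s\in\RR$ and $\theta,\xi\in\RR^k$ near $0$, let a hat denote the integral of $\exp(\sum_i\theta_iW_i+\xi\cdot X-sT)$. Summing (2) over $n$ gives
\[
\sum_{n}e^{-(s+k\Lambda)n}\prod_{i=1}^kU_n(\lambda+\theta_i,\xi_i)=\widehat{\rm Rem}+\widehat Q_-^0\widehat Q_+^0\sum_{N\ge0}\widehat Q^{\,N}.
\]
All four transforms are finite and analytic near $0$, and $\widehat Q_\pm^0>0$. The left side is finite exactly when
\[
s>s_*(\theta,\xi):=\sum_{i=1}^k\big(\Lambda(\lambda+\theta_i,\xi_i)-\Lambda\big).
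\]
The function $s_*$ is continuous and vanishes at $0$. By continuity of $\widehat Q$ in $s$, we get
\begin{equation}\label{eq:Wald}
\int\exp\Big(\sum_i\theta_iW_i+\xi\cdot X-s_*(\theta,\xi)T\Big)\rd Q=1
\end{equation}
for small $\theta,\xi$. At the origin this says that $Q$ is a probability measure. By the implicit function theorem, $\Lambda$ is analytic near $(\lambda,0)$. At this point $\partial_\theta\Lambda=a$ by maximality, and $\partial_\xi\Lambda=\partial_\theta\partial_\xi\Lambda=0$ by symmetry. Differentiating \eqref{eq:Wald} twice gives (4).

By \eqref{eq:nondeg}, $\sigma^2$ and $\varsigma^2$ are positive. Since $\varsigma^2>0$ and $\Lambda$ is convex, $\lambda$ is unique. Propositions \ref{prop:renewal} and \ref{prop:Lambda} are proved.

\section{Proof of Propositions \ref{prop:bounds} and \ref{prop:limit}}\label{sec:walk}

Let $Q_\pm$ be either $Q_\pm^M$ for a fixed $M\ge0$, or unit masses on the block of duration $0$. Constants may depend on this choice. Let $\QQ_n^{x,y}$ be the restriction of $\sum_NQ_-\otimes Q^{\otimes N}\otimes Q_+$ to the sequences whose concatenation, started from $x$, has duration $n$ and ends at $y$. Number the blocks $0,\dots,N+1$. For $0\le j\le N$, let $t_j$ and $S_j$ be the time and the position at the end of block $j$, and put $\langle j\rangle=1+\min(j,N-j)$.

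Given $K\ge1$, call $j$ \emph{critical} if $\gap(S_j)\le K(j+1)^\beta$, or if one of the blocks $0,\dots,j$ lasts longer than $(j+1)^\beta$. We use three events:
\begin{itemize}
\item $\cR$: all $S_j$ are ordered;
\item $\cN_K$: $\gap(S_j)\ge-K\langle j\rangle^\beta$ for all $j$;
\item $\cV_{K,m}$: either $N<2m+2$, or the sequence or its time reversal has a critical index in $[m,N/2+1]$.
\end{itemize}
Outside $\cV_{K,m}$, a time $t$ in the first or last $m+1$ blocks has $d(t)\le(m+1)^2$. For every other time $t$ there are $j$ and $h\ge\langle j\rangle$ such that
\begin{equation}\label{eq:regular}
|t-t_j|\le h^\beta,\qquad d(t)^\alpha\le h^\beta,\qquad\gap(S_j)>Kh^\beta .
\end{equation}
Indeed, up to reversal $t$ lies in a block $j\le(N+1)/2$. We take $h=j+1$ and note that $t\le h^2$.

Put $\phi(u)=e^{-\lambda u}\one_{u\ge0}$. We will prove the following two lemmas.

\begin{lm}\label{lm:barrier}
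For $K\ge1+\|x\|+\|y\|$, $1\le m\le\sqrt n$, and every real interval $I$ of length $1$,
\[
\QQ_n^{x,y}(\cN_K,\ W\in I)\le CK^Cn^{-\kappa},\qquad
\QQ_n^{x,y}(\cN_K\cap\cV_{K,m},\ W\in I)\le CK^Cm^{-1/4}n^{-\kappa}.
\]
\end{lm}

\begin{lm}\label{lm:Dyson}
Let $Q_\pm$ be the unit masses. Fix ordered $x,y$, let $L=kan+O(1)$, and let $n\to\infty$ with $y_i-x_i\equiv n$ modulo $2$ for all $i$. Then
\[
n^\kappa\,\QQ_n^{x,y}[\phi(W-L);\ \cR,\ \Phi_n\in\cdot\,]\to A(x,y)\,\cW
\]
weakly, where $A(x,y)\in(0,\infty)$ does not depend on the choice of $L$.
\end{lm}

\begin{proof}[Proof of Proposition \ref{prop:bounds}]
Let $\zeta$ be the tuple of the geodesics from $x_i$ to $y_i$ in the $k$ layers, and let $R=W(\zeta)-L$. By Proposition \ref{prop:renewal} with $M=0$, the law of the decorated $\zeta$ on $\{R\ge0\}$ is the image of $n^\kappa Z_n(L)\phi(R)\,\QQ_n^{x,y}$, up to a mass $Ce^{-cn}Z_n(L)$. This error is negligible in both estimates, since $\mathsf B_M$ is empty for $M>n/2$.

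Given the blocks, the variables not read by $\zeta$ are i.i.d.\ conditioned on a decreasing event. Fix $b'\in(\mu,b)$. Let $F_j$ be the largest length of an interval $I\ni t_j$ carrying a strand of weight more than $b'|I|$, or $0$ if there is none. Put $F=\max_jF_j\langle j\rangle^{-\beta}$. By the Harris inequality and \eqref{eq:basic},
\begin{equation}\label{eq:F}
\PP_*(F\ge f\mid\text{blocks})\le\sum_jCe^{-cf\langle j\rangle^\beta}\le Ce^{-cf},\qquad f\ge1 .
\end{equation}

Let $\gamma$ be any tuple from $x$ to $y$ of weight at least $L$. Suppose that $\gamma_i(t_j)\ne\zeta_i(t_j)$, and let $I\ni t_j$ be the maximal interval on which these two paths differ. Every excursion of $\gamma$ from $\zeta$ loses a nonnegative weight, so this one loses at most $R$. Since $t_j$ is a point of increase, $\zeta_i$ collects at least $b|I|$ on $I$. Hence $|I|\le F_j$ or $(b-b')|I|\le R$. It follows that
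\[
\max_i|\gamma_i(t_j)-\zeta_i(t_j)|\le K'\langle j\rangle^\beta,\qquad K'=2F+\frac{2R}{b-b'} .
\]

Take any $K\ge2K'+4+\|x\|+\|y\|$. If $\gamma$ is ordered, then $\cN_K$ occurs. We sum over the integer parts of $R$ and $F$, using \eqref{eq:F} and Lemma \ref{lm:barrier}. This bounds the probability in \eqref{eq:bound1} by
\[
CZ_n(L)\sum_{l,f\ge0}e^{-\lambda l-cf}(l+f+\|x\|+\|y\|)^C,
\]
as required.

For \eqref{eq:bound2} we may assume that $9\le M\le n/2$. Let $m=\lfloor\sqrt M\rfloor-2$, so that $(m+1)^2<M$. Outside $\cV_{K,m}$, \eqref{eq:regular} applies to every $t$ with $d(t)\ge M$. A gap changes by at most $2$ in one step, so
\[
\gap(\gamma(t))>(K-2K'-2)h^\beta\ge2d(t)^\alpha .
\]
Thus $\mathsf B_M$ forces $\cN_K\cap\cV_{K,m}$. The same summation now gains the factor $m^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
By Proposition \ref{prop:renewal}, the measure $\widetilde\fm_M/Z_n(L)$ is the image of $n^\kappa\phi(W-L)\one_{\cS}\QQ_n^{\be,\be}$, up to a mass $o(1)$. Let $\cS^{(m)}$ be the event that $N\ge2m+2$, that $\cR$ occurs, and that the conditions defining $\cS$ hold during the first and last $m+1$ blocks. Take $K=4k$. By \eqref{eq:regular}, the symmetric difference of $\cS$ and $\cS^{(m)}$ lies in $\cN_K\cap\cV_{K,m}$. By Lemma \ref{lm:barrier}, replacing $\cS$ by $\cS^{(m)}$ changes the measure by at most $C_Mm^{-1/4}$.

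Fix the first and last $m+1$ blocks. For large $n$ the conditions on them do not depend on $n$, and Lemma \ref{lm:Dyson} applies to the blocks in between. The outer blocks last more than $n/2$ only on a set of exponentially small mass. Elsewhere, Lemma \ref{lm:barrier} bounds the normalized inner mass by a polynomial in their duration. By dominated convergence, the rescaled measure for $\cS^{(m)}$ converges to a multiple of $\cW$ that does not depend on $r$. Letting $m\to\infty$ proves (1).

For (2), take $M=0$. Since $Q_\pm^0$ charge the block of duration $0$, Lemma \ref{lm:Dyson} gives
\[
\liminf_{n\to\infty} n^\kappa\QQ_n^{\be,\be}[\phi(W-L);\cR]\ge2c_0
\]
for some $c_0>0$. By Lemma \ref{lm:barrier} we can fix $m$ so that removing $\cV_{4k,m}$ costs at most $c_0$. On the remaining event, \eqref{eq:regular} and the sentence before it show that the geodesics satisfy $\gap(\zeta(t))\ge d(t)^\alpha-3(m+1)^2$ for all $t$. Translating the layers by $-\be$ gives (2) with $K_0=3(m+1)^2+2$.
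\end{proof}

\subsection{Limit theorems for the random walk}

Let $T^{(N)},X^{(N)},W^{(N)}$ be the duration, displacement and total weight of $N$ independent blocks of law $Q$. They take values in the group $\{(t,x):x_i\equiv t\bmod2\}\times\RR\cong\ZZ^{k+1}\times\RR$.

No nontrivial character of this group is almost surely constant on one block. Indeed, by Proposition \ref{prop:renewal}(3) and the absence of atoms, such a character does not depend on the weight. It takes one value on $\{1\}\times\{\pm1\}^k$ and the same value on sums of two such vectors. So this value is $1$, and these vectors generate the lattice.

Stone's local limit theorem \cite{Sto} therefore applies. For each fixed $h>0$, uniformly in $(n,z,w)$ in the group,
\begin{equation}\label{eq:LLT}
N^{\frac{k+2}2}\,\PP\big(T^{(N)}=n,\ X^{(N)}=z,\ W^{(N)}\in[w,w+h)\big)=h\,\varphi\Big(\frac{n-N\bar T}{\sqrt N},\frac z{\sqrt N},\frac{w-kan}{\sqrt N}\Big)+o(1).
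\end{equation}
Here $\varphi$ is a constant multiple of the centered Gaussian density with the covariance of $(T,X,W-kaT)$.

\begin{lm}\label{lm:middle}
For all $n\ge1$, $z$ and $w$,
\begin{equation}\label{eq:Green}
\sum_N\PP\big(T^{(N)}=n,\ X^{(N)}=z,\ W^{(N)}\in[w,w+1)\big)\le Cn^{-(k+1)/2}.
\end{equation}
Moreover, suppose that $z/(\sigma\sqrt n)\to\bar z$ with $z_i\equiv n$ modulo $2$, and that $(L-kan)/(\varsigma\sqrt n)\to\bar w$. Then
\[
n^{(k+1)/2}\sum_N\EE\big[\phi(W^{(N)}-L);\ T^{(N)}=n,\ X^{(N)}=z,\ \Phi_n\in\cdot\,\big]
\]
converges weakly. The limit is a fixed positive constant times $e^{-|\bar z|^2/2-\bar w^2/(2k)}$ times the law of two independent standard Brownian motions $B,B'$ in $\RR^k$, conditioned on $B(1)=\bar z$ and $\sum_iB'_i(1)=\bar w$.
\end{lm}
\begin{proof}
Only $N\le n$ contribute, and the terms with $N\le n/(2\bar T)$ are exponentially small. For the others, split the blocks into two halves. The duration of one half deviates from its mean by at least $|n-N\bar T|/2$. Apply Chebyshev's inequality to this half and \eqref{eq:LLT} to the other. The $N$th term in \eqref{eq:Green} is then at most
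\[
Cn^{-(k+2)/2}\min\{1,\ n/(n-N\bar T)^2\}.
\]
This gives \eqref{eq:Green}. It also shows that the terms with $|n-N\bar T|>u\sqrt n$ contribute $O(1/u)$ after normalization.

Suppose now that $(n-N\bar T)/\sqrt N$ converges. Since $\phi$ is directly Riemann integrable, \eqref{eq:LLT} gives the asymptotic mass of the $N$th term. Normalize this term to a probability measure. For $s<1$, the first $\lfloor sN\rfloor$ blocks have a density with respect to their unconditioned law. By \eqref{eq:LLT}, it is bounded and uniformly close to the corresponding ratio of Gaussian densities. The same holds for the last $\lfloor sN\rfloor$ blocks.

By Donsker's theorem, the rescaled partial sums of $(T-\bar T,X,(W_i-aT)_i)$ therefore converge to a Brownian motion conditioned on the final values of the time coordinate, the spatial coordinates, and the sum of the weight coordinates. Individual blocks have size $o(\sqrt n)$ and $T^{(j)}=j\bar T+o(n)$, so we may pass from the block index to real time. The sum over $N$ is a Riemann sum that integrates out the final value of the time coordinate. Proposition \ref{prop:renewal}(4) identifies the result.
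\end{proof}

Next let $\tau_x=\min\{j\ge0:\gap(x+X^{(j)})\le0\}$. Consider the walk in $\RR^{2k+1}$ with steps $(X,T-\bar T,(W_i-aT)_i)$. Its covariance is nondegenerate by \eqref{eq:nondeg}. The covariance of $X$ is scalar, and by reflection symmetry $X$ is uncorrelated with the other coordinates. So the walk can be given identity covariance by a linear map that preserves the cone $\{\gap>0\}\times\RR^{k+1}$.

This cone is convex. Its positive harmonic function is the polynomial $\prod_{i<j}(x_j-x_i)$ of degree $p$, which is harmonic in the whole space. The steps have all moments. Using blocks of duration $1$, the walk can move from any ordered $x$ into the interior of the cone at linear speed. Under these conditions, \cite[Theorem 1]{DW} and \cite[Theorem 1]{DuW} give the following for every ordered $x$.
\begin{enumerate}[(i)]
\item $N^{p/2}\,\PP(\tau_x>N)$ converges to a positive finite limit.
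\item Given $\tau_x>N$, the diffusively rescaled walk converges weakly, in the uniform topology, to the Brownian meander of the cone. This meander is the limit of Brownian motion conditioned to stay in the cone up to time $1$, as its starting point tends to $0$ \cite{Gar}.
\end{enumerate}
We also need the uniform bound
\begin{equation}\label{eq:cone}
\PP(\tau_x>N)\le C(1+\|x\|)^pN^{-p/2}.
\end{equation}
To prove it, let $h=\lceil\|x\|^2\rceil+h_0$ with $h_0$ a large constant. By (i) and (ii), with probability at least $ch^{-p/2}$ the walk from $\be$ survives $h$ steps and then has all gaps at least $\sqrt h\ge\|x\|$. Hence $\PP(\tau_\be>h+N)\ge ch^{-p/2}\,\PP(\tau_x>N)$, and \eqref{eq:cone} follows from (i).

By reflection symmetry, all these statements also hold for the reversed walk.

\subsection{Proof of Lemma \ref{lm:barrier}}

We begin with a one-sided estimate. Normalize $Q_-$, and follow block $0$ by $N_1\ge2$ independent blocks. Let $\cN'$ be the event that $\gap(S_j)\ge-K(j+1)^\beta$ for all $j\le N_1$. We claim that
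\begin{equation}\label{eq:oneside}
\PP(\cN')\le CK^{2p+1}N_1^{-p/2},\qquad
\PP(\cN',\text{ some }j\in[m,N_1]\text{ is critical})\le CK^{2p+1}m^{-1/4}N_1^{-p/2}.
\end{equation}

Let $h\in[2,N_1]$ be a power of $2$, and put $h'=\min(2h,N_1)$ and $w=K(2h+1)^\beta$. Let $\mathsf A_h$ be the event that $\cN'$ occurs and the last critical index lies in $[h,2h)$. Let $\mathsf A_h'$ be the event that $\gap(S_j)\ge-w$ for $j\le h'$ and some index in $[h,h']$ is critical. On $\mathsf A_h$ the walk is ordered from step $2h$ on. By \eqref{eq:cone} if $2h\le N_1/2$, and trivially otherwise,
\begin{equation}\label{eq:Ah}
\PP(\mathsf A_h)\le CN_1^{-p/2}\,\EE\big[(\sqrt h+\|S_{h'}\|)^p;\mathsf A'_h\big].
\end{equation}

The probability that one of the blocks $0,\dots,h'$ lasts longer than $h^\beta$ is at most $Che^{-ch^\beta}$. On the rest of $\mathsf A_h'$ two things happen. First, the walk shifted by $2w\cdot(1,\dots,k)$ stays ordered for $h/2$ steps. By \eqref{eq:cone}, this has probability at most $Cw^ph^{-p/2}$. Second, for some $i$, the minimum over $h\le j\le h'$ of the difference between coordinates $i+1$ and $i$ of $S_j$ lies in $[-w,w]$. Condition on all blocks except those with indices in $(h/2,h]$. The second event then confines a sum of $h/2$ nondegenerate i.i.d.\ variables to an interval of length $2w$, which has probability at most $Cwh^{-1/2}$. Hence
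\[
\PP(\mathsf A_h')\le Cw^{p+1}h^{-(p+1)/2}.
\]

By the exponential moments, the event $\|S_{h'}\|>K+h^{1/2+\beta}$ contributes at most $CK^pe^{-ch^{2\beta}}$ to the expectation in \eqref{eq:Ah}. Therefore
\[
\PP(\mathsf A_h)\le CK^{2p+1}h^{(2p+1)\beta-1/2}N_1^{-p/2}=CK^{2p+1}h^{-1/4}N_1^{-p/2}.
\]
By \eqref{eq:cone}, the probability that no index $j\ge2$ is critical is at most $CK^pN_1^{-p/2}$. Summing over $h$ proves \eqref{eq:oneside}.

To prove the lemma we may assume that $n$ is large. Let $N_1=\lfloor0.6n/\bar T\rfloor$ and $N_2=\lfloor0.2n/\bar T\rfloor$. Outside a set of exponentially small mass we have $0.9n\le N\bar T\le1.1n$, and the first $N_1+1$ and last $N_2+1$ blocks together last at most $0.9n$. In particular, $N\ge2m+2$ and $N/2+1\le N_1$. Given these two groups of blocks, \eqref{eq:Green} bounds the sum over the remaining blocks by $Cn^{-(k+1)/2}$.

The two groups are independent, and $\cN_K$ implies the event $\cN'$ for the first group and for the reversed second group. So \eqref{eq:oneside} gives the bound $CK^Cn^{-p-(k+1)/2}=CK^Cn^{-\kappa}$. A critical index in $[m,N/2+1]$ belongs to the first group and gains the factor $m^{-1/4}$. A critical index of the reversed sequence is handled by exchanging $N_1$ and $N_2$. \qed

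\subsection{Proof of Lemma \ref{lm:Dyson}}

Let $N_1=\lfloor n/(3\bar T)\rfloor$. Separate the first $N_1$ blocks and the last $N_1$ blocks, and read the latter backwards from $y$. Up to an exponentially small mass, these groups are disjoint and each lasts at most $0.4n$. They are independent. By (i), the probability that both remain ordered is asymptotic to a positive constant times $n^{-p}$.

Condition on this event. Its probability is only polynomially small, so with high probability all these blocks have size $o(\sqrt n)$, and $T^{(j)}=j\bar T+o(n)$ uniformly in $j$. By (ii), the rescaled positions in the two groups converge to independent Brownian meanders in $\{\gap>0\}$ of duration $1/3$. The rescaled weights converge to Brownian motions independent of the meanders.

Given the two groups, apply Lemma \ref{lm:middle} to the blocks between them. Their measure, multiplied by $n^{(k+1)/2}$, is uniformly bounded. It converges along every sequence of outer groups whose rescalings converge. For a Brownian bridge between two ordered points, staying ordered is a continuity set, so we may also impose $\cR$. By the extended continuous mapping theorem, the measure in Lemma \ref{lm:Dyson} converges to a finite nonzero limit. The limit does not depend on the $O(1)$ term in $L$, and it is a product of a spatial part and a weight part.

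The weight part consists of three Brownian pieces, weighted and conditioned so that the sum of all coordinates vanishes at time $1$. After normalization, this is the law of $\mathbb B$. The spatial part consists of a meander on $[0,1/3]$ and a reversed meander on $[2/3,1]$, joined by the unnormalized bridge measure of Brownian motion killed on leaving $\{\gap>0\}$.

Decompose the conditioned bridge of Definition \ref{def:limit} at the times $1/3$ and $2/3$ by the Markov property, and let its endpoints tend to $0$. By the description of the meander in (ii), this gives the same spatial measure up to normalization. Hence the limit is a positive multiple of $\cW$. \qed

\begin{thebibliography}{99}
\bibitem{Aga} P. Agarwal. Large deviation principle for last passage percolation models. arXiv:2504.17172.
\bibitem{ABGS} T. Alberts, R. Basu, S. Groathouse and X. Shen. Large deviations of geodesic midpoint fluctuations in last-passage percolation with general i.i.d.\ weights. arXiv:2502.00942.
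\bibitem{AOV} Y. Aoun, S. Ott and Y. Velenik. Ornstein--Zernike behavior for Ising models with infinite-range interactions. arXiv:2112.13057.
\bibitem{BS} J. Baik and T. Suidan. A GUE central limit theorem and universality of directed first and last passage site percolation. \emph{Int. Math. Res. Not.} (2005).
\bibitem{BT} J. Baik and T. Tripathi. One-point fluctuations for exponential last passage percolation under upper-tail conditioning. arXiv:2608.20552.
\bibitem{BG} R. Basu and S. Ganguly. Connecting eigenvalue rigidity with polymer geometry: diffusive transversal fluctuations under large deviation. arXiv:1902.09510.
\bibitem{BGHH} R. Basu, S. Ganguly, A. Hammond and M. Hegde. Interlacing and scaling exponents for the geodesic watermelon in last passage percolation. arXiv:2006.11448.
\bibitem{vdB} J. van den Berg. A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet. \emph{Comm. Math. Phys.} 152 (1993).
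\bibitem{BK} J. van den Berg and H. Kesten. Inequalities with applications to percolation and reliability. \emph{J. Appl. Probab.} 22 (1985).
\bibitem{BM} T. Bodineau and J. Martin. A universality property for last-passage percolation paths close to the axis. \emph{Electron. Commun. Probab.} 10 (2005).
\bibitem{CI} M. Campanino and D. Ioffe. Ornstein--Zernike theory for the Bernoulli bond percolation on $\ZZ^d$. \emph{Ann. Probab.} 30 (2002).
\bibitem{CIL} M. Campanino, D. Ioffe and O. Louidor. Finite connections for supercritical Bernoulli bond percolation in 2D. arXiv:0910.1831.
\bibitem{CFF} F. Comets, R. Fern\'andez and P. A. Ferrari. Processes with long memory: regenerative construction and perfect simulation. \emph{Ann. Appl. Probab.} 12 (2002).
\bibitem{DA} L. D'Alimonte. Entropic repulsion and scaling limit for a finite number of non-intersecting subcritical FK interfaces. arXiv:2307.14767.
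\bibitem{DZ} D. Dauvergne and L. Zhang. Disjoint optimizers and the directed landscape. arXiv:2102.00954.
\bibitem{DW} D. Denisov and V. Wachtel. Random walks in cones. \emph{Ann. Probab.} 43 (2015), 992--1044.
\bibitem{DeZ} J.-D. Deuschel and O. Zeitouni. On increasing subsequences of i.i.d.\ samples. \emph{Combin. Probab. Comput.} 8 (1999).
\bibitem{DGO} M. Dober, A. Glazman and S. Ott. Discontinuous transition in 2D Potts: II. Wetting and Brownian watermelon. arXiv:2604.21669.
\bibitem{DuW} J. Duraj and V. Wachtel. Invariance principles for random walks in cones. \emph{Stochastic Process. Appl.} 130 (2020).
\bibitem{GHZ} S. Ganguly, M. Hegde and L. Zhang. Brownian bridge limit of path measures in the upper tail of KPZ models. arXiv:2311.12009.
\bibitem{Gar} R. Garbit. Brownian motion conditioned to stay in a cone. \emph{J. Math. Kyoto Univ.} 49 (2009).
\bibitem{Joh} K. Johansson. Shape fluctuations and random matrices. \emph{Comm. Math. Phys.} 209 (2000).
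\bibitem{Liu} Z. Liu. When the geodesic becomes rigid in the directed landscape. \emph{Electron. Commun. Probab.} 27 (2022).
\bibitem{LMT} Z. Liu, C. Ma and T. Tripathi. Limiting one-point fluctuations of the geodesic in the directed landscape near the endpoints when the geodesic length goes to infinity. arXiv:2509.02524.
\bibitem{LW} Z. Liu and Y. Wang. A conditional scaling limit of the KPZ fixed point with height tending to infinity at one location. \emph{Electron. J. Probab.} 29 (2024).
\bibitem{OV} S. Ott and Y. Velenik. Potts models with a defect line. arXiv:1706.09130.
\bibitem{Sto} C. Stone. On local and ratio limit theorems. \emph{Proc. Fifth Berkeley Sympos. Math. Statist. Probab.}, Vol.~II, Part~2 (1967).
\end{thebibliography}
\end{document}
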